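# A split-and-merge proof of the retral basis theorem for uniform matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Binder constructed an explicit basis, the *retral basis*, of the singular cohomology ring of a uniform matroid. We give a short direct proof of his theorem. The cohomology is computed by a finite complex whose basis consists of ordered set partitions with some elements marked. One rule, which splits or merges at the first available block, cancels these in pairs and leaves exactly the retral basis. The proof uses no induction on the rank. It works over every commutative ring and extends to shifted simplicial complexes.

## 1. Introduction

### The theorem

Fix integers $1\le r\le n$ and a commutative ring $\Bbbk$. The proper flats of the uniform matroid $U_{r,n}$ are the subsets of $[n]$ of size less than $r$. Put
$$
R=\frac{\Bbbk[x_F: F\subset[n],\ 0<|F|<r]}{(x_Fx_G: F,G\text{ incomparable})},
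\qquad
M=\Big\{\sum_i a_i\ell_i\in\Bbbk^n:\sum_i a_i=0\Big\},
$$
where $\ell_1,\dots,\ell_n$ is the standard basis of $\Bbbk^n$. For $A\subseteq[n]$, let $e_A\colon M\to\Bbbk$ be the sum of the coordinates in $A$. Let $\iota_A$ be contraction with $e_A$, that is, the graded derivation of $\bigwedge M$ extending $e_A$. The *Koszul complex* is
$$
K=R\otimes\bigwedge M,\qquad d=\sum_F x_F\otimes\iota_F .
$$
For $\Bbbk=\mathbb Q$, its homology is the singular cohomology ring of the toric variety $X$ of the Bergman fan of $U_{r,n}$ [Fr2].

A *chain* is a sequence $\mathcal F=(\emptyset=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_s)$ of proper flats, with $s\ge 0$. Write $x_{\mathcal F}=x_{F_1}\cdots x_{F_s}$ and $F_{s+1}=[n]$. The *blocks* of $\mathcal F$ are the sets $B_k=F_k\setminus F_{k-1}$. Thus a chain is the same thing as an ordered set partition $B_1|\cdots|B_{s+1}$ of $[n]$ whose last block has at least $n-r+1$ elements.

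If $u$ is not the largest element of its block, let $u^+$ be the next larger element of that block. For a set $U$ of such elements, put
$$
\xi_U=\bigwedge_{u\in U}(\ell_u-\ell_{u^+}),
$$
with the factors in increasing order of $u$, and $\xi_\emptyset=1$.

Binder's definitions [B2, Definitions 3.2, 3.5, 3.8] use the maximal cover condition, which in terms of blocks reads
$$
\text{if } B_k=\{b\},\text{ then } b>\max B_{k+1}. \tag{$*_k$}
$$

- $\mathcal F$ is *retral* if $(*_k)$ holds for $1\le k\le s$.
- $\mathcal F$ is *weakly retral* if $|F_s|=r-1$ and $(*_k)$ holds for $1\le k<s$.
- For weakly retral $\mathcal F$, the wedge $\xi_U$ is *admissible* if $\emptyset\ne U\subseteq B_{s+1}$ and, in case $s\ge1$ and $B_s=\{b\}$, also $b>\min U$.

**Theorem.** *The elements*
$$
\{x_{\mathcal F}:\mathcal F\text{ retral}\}\ \cup\ \{x_{\mathcal F}\otimes\xi_U:\mathcal F\text{ weakly retral},\ \xi_U\text{ admissible}\}
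$$
*are cycles, and their classes form a $\Bbbk$-basis of $H_\bullet(K)$.*

### Previous work

Binder introduced the singular cohomology ring of a matroid in [B1], where he found a recursion for its Hodge numbers in the uniform case. The Theorem for $\Bbbk=\mathbb Q$ is the main result of [B2] (Theorems 1.1 and 3.11). Binder and Vecchi [BV] use it to construct an augmented analogue and to prove real-rootedness results.

The only earlier proof I know is the one in [B2]. It is an induction on $r$, carried out in five lemmas along a long exact sequence relating $U_{r,n}$ to $U_{r-1,n}$. The remaining term of that sequence is computed from a comparison of stars with closed stars [B1, Lemma A.3], the Künneth formula, and the theorem for $U_{r-1,r-1}$. One then finds a Gröbner basis for the image of each connecting map, and determines the standard monomials of the cokernels in two separate cases.

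### What is new

The proof in Section 2 takes place inside the single complex $K$. It needs no induction on rank, no auxiliary fans or matroids, and no computation of connecting maps. The three notions "retral", "weakly retral" and "admissible" all come from one pairing rule. Only two textbook facts are used:

- The Koszul complex of the variables of a polynomial ring resolves the ground ring.
- A map of finitely filtered complexes is a quasi-isomorphism if its associated graded map is one.

The result is also more general than that of [B2]. It holds over any $\Bbbk$. Since $K$ computes the groups $H^\bullet(X;\mathbb Z)$ when $\Bbbk=\mathbb Z$ [Fr1], the retral basis is an integral basis. The same proof covers all shifted complexes (Section 3).

Some ingredients are known. Lemma 1 is the reduction to the square-free Koszul complex (see [B1, Lemma A.5]), and we prove it in full. Splitting off the smallest mark extends to all blocks the leading term that Binder uses for the last block [B2, Definition 3.15]. Cancelling basis elements in pairs is the idea of algebraic discrete Morse theory [S, JW], and acting at the first available position is modelled on Brown's treatment of bar complexes [Br]. No result from these papers is used in the proof.

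## 2. Proof of the Theorem

A *cell* is a pair $c=(\mathcal F,U)$, where $\mathcal F$ is a chain and $U\subseteq[n]$ contains no block maximum. The elements of $U$ are called *marks*, and they may lie in any blocks. Put $[c]=x_{\mathcal F}\otimes\xi_U\in K$.

### Step 1. The cells compute the homology

**Lemma 1.** *The elements $[c]$ form a basis of a subcomplex $C\subseteq K$, and the inclusion is a quasi-isomorphism.*

*Proof.* Let $M_{\mathcal F}\subseteq M$ be the common kernel of $e_{F_1},\dots,e_{F_s}$. It consists of the vectors with coordinate sum zero on each block, so it has the basis $\{\ell_u-\ell_{u^+}\}$. The vectors $m_k=\ell_{\max B_k}-\ell_{\max B_{k+1}}$ satisfy $e_{F_j}(m_k)=\delta_{jk}$, so
$$
M=M_{\mathcal F}\oplus\Bbbk m_1\oplus\dots\oplus\Bbbk m_s. \tag{1}
$$
Hence the $[c]$ form a basis of $C=\bigoplus_{\mathcal F}x_{\mathcal F}\otimes\bigwedge M_{\mathcal F}\subseteq K$.

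For $\omega\in\bigwedge M_{\mathcal F}$, the term $x_Fx_{\mathcal F}\otimes\iota_F\omega$ vanishes unless $\mathcal G=\mathcal F\cup\{F\}$ is a strictly longer chain. In that case $M_{\mathcal F}=M_{\mathcal G}\oplus\Bbbk m$ for some $m$ with $e_F(m)=1$, so $\iota_F\omega\in\bigwedge M_{\mathcal G}$. Thus $C$ is a subcomplex.

Filter $K$ and $C$ by the number of distinct variables in a monomial, which $d$ cannot decrease. This filtration is finite. The associated graded complex of $K$ is the direct sum, over all chains $\mathcal F$, of
$$
x_{\mathcal F}\,\Bbbk[x_{F_1},\dots,x_{F_s}]\otimes\bigwedge M
\quad\text{with differential}\quad \sum_{k=1}^s x_{F_k}\otimes\iota_{F_k}.
$$
By (1), this summand is the tensor product of $x_{\mathcal F}\otimes\bigwedge M_{\mathcal F}$ with the Koszul complex of the variables $x_{F_1},\dots,x_{F_s}$. Its homology is therefore $x_{\mathcal F}\otimes\bigwedge M_{\mathcal F}$. So $\operatorname{gr}C\to\operatorname{gr}K$ is a quasi-isomorphism, and hence so is $C\to K$. ∎

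Inserting a flat into $\mathcal F$ means replacing a block $B_j$ by two blocks $A\,|\,B_j\setminus A$. The new flat is $F_{j-1}\cup A$, and $e_{F_{j-1}}$ vanishes on $M_{\mathcal F}$. Therefore
$$
d[c]=\sum_{j,A}x_{B_1|\cdots|A|B_j\setminus A|\cdots|B_{s+1}}\otimes\iota_A\xi_U, \tag{2}
$$
where the sum is over the replacements that produce a chain. Each term is a combination of cells on its new chain. Moreover, by the definition of $\xi_U$,
$$
\iota_A\xi_U=0\quad\text{unless $A$ contains $v$ or $v^+$ for some mark $v$.} \tag{3}
$$

### Step 2. Pairing the cells

The *key* of a block is its smallest mark, or its largest element if it has no mark. A block is *active* if either

- it contains a mark, or
- it is a singleton whose element is smaller than the key of the next block.

These cases are exclusive, because a singleton has no mark. Apply the following rule to the **first** active block $B_k$ of a cell, and let $u$ be the key of that block.

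> **Split.** If $B_k$ contains a mark, replace it by $\{u\}\,|\,B_k\setminus\{u\}$ and unmark $u$.
>
> **Merge.** If $B_k=\{u\}$, replace $\{u\}\,|\,B_{k+1}$ by $\{u\}\cup B_{k+1}$ and mark $u$.

Call a cell *splittable* or *mergeable* if the corresponding move applies and produces a cell. Call all other cells *critical*. A merge always produces a cell, since $u<\max B_{k+1}$. A split fails only when it makes the last block too small, that is, when $k=s+1$ and $|F_s|=r-1$.

**Lemma 2.** (a) *Splitting is a bijection $c\mapsto c'$ from the splittable cells to the mergeable cells.*

(b) *The elements $[c]$ with $c$ critical are exactly those listed in the Theorem, and they are cycles.*

*Proof.* (a) The key of the $k$th block is $u$ both before and after either move. So the earlier blocks stay inactive. After a split, the key of $B_k\setminus\{u\}$ exceeds $u$. Thus $\{u\}$ is the first active block, and the rule merges it back. After a merge, $u$ is the smallest mark of the new block, and the rule splits it off again.

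(b) There are two kinds of critical cell.

In the first kind, no block is active. This says that $U=\emptyset$ and that $(*_k)$ holds for all $k\le s$. In other words, $[c]=x_{\mathcal F}$ with $\mathcal F$ retral. This is a cycle.

In the second kind, $|F_s|=r-1$ and the last block is the only active one. The latter condition says that $\emptyset\ne U\subseteq B_{s+1}$, that $(*_k)$ holds for $k<s$, and that $b>\min U$ if $B_s=\{b\}$. In other words, $\mathcal F$ is weakly retral and $\xi_U$ is admissible. By (3), only $j=s+1$ could contribute to (2). But the last block is too small to be divided, so $d[c]=0$. ∎

### Step 3. The pairs cancel

Choose a total order on the nonempty subsets of $[n]$ that begins with $\{1\},\{2\},\dots,\{n\}$. Order chains lexicographically by their sequences of blocks.

**Lemma 3.** *If $c$ is splittable, then $d[c]$ is $\pm[c']$ plus a combination of cells whose chains come strictly after the chain of $c'$.*

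*Proof.* Let $B_k$ be the first active block of $c$, and let $u$ be its smallest mark. Consider a nonzero term of (2). No block before $B_k$ has a mark, so $j\ge k$ by (3). The chain of this term therefore begins with $B_1|\cdots|B_{k-1}$, as does the chain of $c'$. We compare its $k$th block with the $k$th block $\{u\}$ of $c'$.

If $j>k$, that block is $B_k$. It is not a singleton, so it comes after $\{u\}$. If $j=k$, that block is $A$. By (3) it contains an element at least $u$, so it comes after $\{u\}$ unless $A=\{u\}$.

It remains to compute the term with $A=\{u\}$. Since $u$ is the smallest mark of its block, $\ell_u$ occurs in only one factor of $\xi_U$, namely $\ell_u-\ell_{u^+}$. So $\iota_{\{u\}}$ deletes this factor, up to sign. Removing $u$ from $B_k$ does not change $v^+$ for any other mark $v$. Hence this term is $\pm[c']$. ∎

*Proof of the Theorem.* In the cell basis of $C$, replace $[c']$ by $d[c]$ for each splittable $c$. By Lemmas 2(a) and 3, this substitution is triangular with diagonal entries $\pm1$, so the result is again a basis. Therefore, as a complex,
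$$
C=\bigoplus_{c\text{ critical}}\Bbbk\cdot[c]\ \ \oplus\bigoplus_{c\text{ splittable}}\Big(\Bbbk\cdot[c]\xrightarrow{\ \cong\ }\Bbbk\cdot d[c]\Big).
$$
The second sum is acyclic. By Lemma 2(b), the first sum has zero differential and has the basis listed in the Theorem. Lemma 1 completes the proof. ∎

**Example.** For $U_{2,3}$ there are ten cells. With dots for marks, the pairs $c\mapsto c'$ are
$$
\dot123\mapsto 1|23,\qquad 1\dot23\mapsto 2|13,\qquad \dot1\dot23\mapsto 1|\dot23 .
$$
The critical cells are $123$, $\ 3|12$, $\ 2|\dot13$ and $3|\dot12$. They give the basis
$$
1,\qquad x_3,\qquad x_2\otimes(\ell_1-\ell_3),\qquad x_3\otimes(\ell_1-\ell_2).
$$

The remaining two sections are supplements and are not needed for the Theorem.

## 3. Shifted complexes

Let $\Delta$ be a simplicial complex on $[n]$ with $\emptyset\in\Delta$ and $[n]\notin\Delta$. Suppose that $\Delta$ is *shifted*: if $u<v$ lie outside $F$ and $F\cup\{v\}\in\Delta$, then $F\cup\{u\}\in\Delta$. Define $R$, $K$ and chains using the faces of $\Delta$ in place of the proper flats.

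**Proposition.** *The Theorem holds for $\Delta$, with the condition $|F_s|=r-1$ on the pair $(\mathcal F,U)$ replaced by $F_s\cup\{\min U\}\notin\Delta$.*

*Proof.* A split now fails exactly when $k=s+1$ and $F_s\cup\{\min U\}\notin\Delta$. The only step of Section 2 that needs a new argument is that such a critical cell is a cycle.

By (3), a nonzero term of (2) would give a face $F_s\cup A$, where $A\subset B_{s+1}$ contains some $v\ge\min U$. Then $F_s\cup\{v\}\in\Delta$. Since $\Delta$ is shifted, $F_s\cup\{\min U\}\in\Delta$, a contradiction. ∎

## 4. Hodge numbers and the Lefschetz property

Most of the Hodge number formulas in [B2, §4] are counts of the retral basis. The recurrence in [B2, §4.3] and the Lefschetz theorem [B2, Theorem 5.5] also use a lemma from inside Binder's induction, namely the injectivity of the connecting maps. We show that this injectivity follows from the statement of the Theorem, so those results do not need the induction either. The deductions from it follow [B2].

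Take $\Bbbk=\mathbb Q$, fix $n$, and write $R_r$ for $R$. For a graded $R_r$-module $N$, let $\mathsf H_i(N)^p$ be the part of $H_i(N\otimes\bigwedge M)$ with coefficients of degree $p$ in $N$. By [W], $\mathsf H_i(R_r)^p\cong\operatorname{Gr}^W_{2i+2p}H^{i+2p}(X)$.

For $r\ge2$, put
$$
I_r=\ker(R_r\to R_{r-1})=\bigoplus_{|G|=r-1}x_GR_r .
$$
Every basis element in the Theorem with $i\ge1$ has its coefficient in $I_r$. So $\mathsf H_i(I_r)\to\mathsf H_i(R_r)$ is onto for $i\ge1$. The long exact sequence then gives exact sequences
$$
0\to\mathsf H_{i+1}(R_{r-1})^{p-1}\to\mathsf H_i(I_r)^p\to\mathsf H_i(R_r)^p\to0\qquad(i\ge1), \tag{4}
$$
and shows that the first map is injective for $i=0$ as well. These maps commute with multiplication by elements of $R_r$.

To compute the middle term, fix $G$ and some $b\notin G$. Let $R^G$ be the ring $R$ for the Boolean matroid on $G$. Then $x_GR_r$ is free of rank one over $R^G[y]$, where
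$$
y=x_G+\sum_{\emptyset\ne F\subsetneq G}\frac{|F|}{|G|}\,x_F .
$$
A vector $m\in M$ acts on this module as multiplication by $d(m)$. The space $M$ is the direct sum of three pieces:

- the vectors supported on $G$, which act as in the Koszul complex of $R^G$;
- the vectors supported off $G$, which act as zero;
- the line spanned by $|G|^{-1}\sum_{a\in G}\ell_a-\ell_b$, a vector that acts as $y$.

A Boolean matroid has no admissible wedges. So by the Theorem, the Koszul homology of $R^G$ is just its Chow ring $A_G$, in homological degree zero. Hence
$$
\mathsf H_i(I_r)^p\cong\bigoplus_{|G|=r-1}A_G^{p-1}\otimes\bigwedge\nolimits^i\mathbb Q^{n-r}. \tag{5}
$$
The Hilbert series of $A_G$ is the Eulerian polynomial, so taking dimensions in (4) and (5) gives the recurrence of [B2, §4.3].

**Corollary** ([B2, Theorem 5.5]). *For a generic linear form $\lambda\in R_r$ and $t\ge0$, the map*
$$
\lambda^t\colon\mathsf H_i(R_r)^p\to\mathsf H_i(R_r)^{p+t}
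$$
*is injective if $2p+t\le r-1$, and surjective if $2p+t\ge r$.*

*Proof.* The conditions are Zariski open, so it suffices to treat $\lambda=\sum_F|F|(n-|F|)x_F$.

We use the hard Lefschetz theorem [AHK, Theorem 1.4] in the following form. Let $A$ be the Chow ring of a loopless matroid of rank $\rho$ on a set $E$. Then the $t$th power of $\sum_F|F|(|E|-|F|)x_F$ maps $A^q$ to $A^{q+t}$ injectively if $2q+t\le\rho-1$, and surjectively if $2q+t\ge\rho-1$.

This settles $i=0$. Let $i\ge1$. We may assume $r<n$, since otherwise $\mathsf H_i(R_r)=0$. As $y$ acts by zero on the summand of (5) indexed by $G$, the form $\lambda$ acts there as $\sum_{F\subsetneq G}|F|(|G|-|F|)x_F$.

The first map of (4), taken in rank $r+1$, embeds $\mathsf H_i(R_r)^p$ in a sum of spaces $A_G^p$ with $|G|=r$. This gives injectivity for $2p+t\le r-1$.

For $r\ge2$, the second map of (4) makes $\mathsf H_i(R_r)^p$ a quotient of a sum of spaces $A_G^{p-1}$ with $|G|=r-1$. This gives surjectivity for $2(p-1)+t\ge r-2$. For $r=1$ and $2p+t\ge1$, the target is zero. ∎
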